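# Geography of log models on the whole open cube, and its failure for real nef parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shokurov and Choi decompose the set of boundaries that have a weakly log canonical model into finitely many rational polyhedra. We refine this decomposition so that it records every run of the minimal model program, and we extend it to the Mori fibration region of the open cube. We also bound the equations of its walls explicitly. This is done for geographies of general type in every dimension, and for threefolds with no positivity assumption. The result allows nef Cartier parts. We then show that geography fails for real nef parts: on a smooth threefold the pseudo-effective region can be bounded by a conic, and none of its points need have a minimal model. This disproves termination of flips and existence of minimal models for arbitrary generalized klt pairs.

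## 1. Introduction

We work over $\mathbb C$.

### 1.1. Setting

Let $X\to Z$ be a projective morphism of quasi-projective varieties, with $X$ smooth of dimension $n$. Fix divisors $D_1,\dots,D_m$, each declared to be of one of two kinds.

* *Boundary components* are distinct prime divisors whose sum $S$ has simple normal crossings.
* *Nef components* are Cartier divisors that are nef over $Z$.

For $b\in[0,1]^m$ write
$$L(b)=K_X+\sum b_iD_i=K_X+B(b)+M(b),$$
where $B(b)$ collects the boundary components and $M(b)$ the nef ones. This is a generalized pair [BZ] whose nef part descends to $X$. If there are no nef components, $[0,1]^m$ is the cube $\mathfrak B_S$ of [SC].

A *model* is a $\mathbb Q$-factorial variety $Y$, projective over $Z$, with a birational contraction $X\dashrightarrow Y$ over $Z$. We write $L_Y(b)$ and $D_{i,Y}$ for push-forwards, and $p:W\to X$, $q:W\to Y$ for a common resolution.

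The model is a *weakly log canonical (wlc) model* of $b$ if $L_Y(b)$ is nef over $Z$ and $p^*L(b)\ge q^*L_Y(b)$. Write $b\sim_{\rm wlc}b'$ if $b$ and $b'$ have the same wlc models and, on each of them, $L_Y(b)$ and $L_Y(b')$ vanish on the same curves over $Z$. For klt pairs this is the relation of [SC, §2].

A *$b$-run* is a finite sequence of divisorial contractions and flips of an $L(b)$-MMP over $Z$, starting at $X$ and possibly followed by a Mori fibration. Define
$$b\approx b'\iff b\sim_{\rm wlc}b'\ \text{ and }\ b,b'\text{ have exactly the same runs}.$$
Equivalent points therefore have the same intermediate models, the same minimal models, and the same Mori fibre spaces produced by the MMP.

### 1.2. Previous results

The main theorem of Shokurov and Choi [SC, Theorem 2.4] builds on [Sh, IS] and assumes the log MMP. It says that the set $\mathfrak N_S$ of boundaries with a wlc model is a closed convex rational polyhedron, divided into finitely many convex rational polyhedral $\sim_{\rm wlc}$-classes.

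The case of a fixed ample part is unconditional [BCHM, Corollary 1.1.5]. Assuming existence of minimal models, F. Xu [Xu, Appendix A] extended the theorem to NQC generalized pairs, whose nef part is a nonnegative combination of nef Cartier divisors. Existence of minimal models for projective generalized lc $\mathbb Q$-pairs, and log abundance, have been announced in [OAI]. We do not use those preprints.

These geography theorems do not subdivide the complement of $\mathfrak N_S$, where [SC, §2] expects similar properties for Mori fibrations. They also give no explicit bounds on the walls. Bounds for the number of minimal models were obtained by Cascini and Lazić [CL] for a restricted class of log smooth threefolds of general type, and by Martinelli, Schreieder and Tasin [MST] in terms of the volume.

For a *fixed* projective klt pair $(X,\Delta)$ with $\Delta$ or $K_X+\Delta$ big, Han, Qi and Zhuang [HQZ] bounded Cartier indices along all runs. Hashizume [Ha] deduced that the runs of such a pair involve only finitely many models and extremal-ray functions. He also showed that they remain runs after small perturbations of the boundary.

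### 1.3. New results

Fix a rational number $0<\epsilon<1/2$ and put $U_\epsilon=(\epsilon,1-\epsilon)^m$. We consider two cases and define a number $r$ in each.

**Case (i): $n\le3$.** Let $\rho=\rho(X/Z)$, and let $s$ be the number of strata of $S$ of codimension at least two in $X$. Put
$$N=1+\rho+\lfloor s/\epsilon^3\rfloor,\qquad I=\lfloor (N+1)/\epsilon\rfloor,\qquad r=(6\,I!/\epsilon)^{2^N}.$$

**Case (ii): some linear combination of $K_X,D_1,\dots,D_m$ is big over $Z$.** This includes the geographies of general type of [SC, §5]. Embed $X$ as a locally closed subvariety of a projective space, with hyperplane class $H$. By Kodaira's lemma there are integers $a_i$ and a divisor $G\ge0$ with
$$a_0K_X+\sum_{i\ge1} a_iD_i\sim_Z H+G .$$
With bars denoting projective closures, put
$$d=\max\{|a_0|,\dots,|a_m|,\ \deg\bar X+\deg\bar G\},\qquad r=\lfloor(4nd/\epsilon)^n\rfloor!\,.$$

In either case let $h=\lceil 4nr/\epsilon\rceil$. A *cell* is a nonempty subset of $U_\epsilon$ obtained by prescribing the sign ($+$, $0$ or $-$) of every function
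$$c_0+c_1b_1+\dots+c_mb_m,\qquad c_i\in\mathbb Z,\quad |c_i|\le h.$$
Cells are relatively open convex rational polytopes.

**Theorem A.** *In cases (i) and (ii), any two points of the same cell are $\approx$-equivalent. Every $\approx$-class in $(0,1)^m$ is convex, and at most $(2h+1)^{m(m+1)}$ classes meet $U_\epsilon$. In particular, $\approx$ defines a locally finite rational polyhedral decomposition of the whole open cube.*

**Corollary B.** *If the $D_i$ span $N^1(X/Z)_{\mathbb R}$, then the points of $U_\epsilon$ have at most $(2h+1)^{m(m+1)}$ wlc models in total. For threefolds this gives a bound depending only on $m$, $s$ and $\epsilon$.*

Theorem A is unconditional. It strengthens the conclusion of [SC] in three ways: the equivalence relation is finer, the non-pseudo-effective region is included, and the walls are explicitly bounded. Section 6 shows that local finiteness cannot be extended to the closed cube.

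In case (ii), the qualitative statement for ordinary projective pairs is close to Hashizume's work. The explicit bound, uniform in $b$, is the main addition there. In case (i), a single boundary can have infinitely many runs, so finiteness of models is unavailable. For $n\ge4$ without bigness we do not prove the statement; Proposition 3.1 reduces the finiteness of walls to a bound on Cartier indices.

The second theorem shows that geography does not extend from NQC pairs to arbitrary generalized pairs.

**Theorem C.** *There are a smooth projective threefold $X$ and nef $\mathbb R$-divisors $M_1,M_2$ on $X$ with the following properties. For $b_1,b_2>0$ put $L=K_X+b_1M_1+b_2M_2$.*

1. *$L$ is pseudo-effective if and only if $1/b_1+1/b_2\le4$.*
2. *In that case, the positive part of the Nakayama–Zariski decomposition of $L$ is nef.*
3. *In that case, $L$ has no wlc model, even if non-$\mathbb Q$-factorial models are allowed. No $L$-MMP terminates, with or without scaling.*

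These generalized pairs are klt. Theorem C therefore disproves the termination conjecture for generalized pairs stated by Hacon and Wang [HW, Conjecture 1.3], including its version with scaling. It also disproves Hu's conjecture [Hu, Conjecture 1.1] that a nef positive part implies the existence of a minimal model. Existence of minimal models for arbitrary generalized threefold pairs is recorded as open in [Hu].

## 2. Standard facts

For a model $Y$ and a prime divisor $E$ over it, the generalized log discrepancy is
$$a(E,Y,b)=a(E,X,B(b))+\operatorname{mult}_E\big(p^*L(b)-q^*L_Y(b)\big).$$
For $b=0$ it is the usual log discrepancy $a(E,Y)$. We call $(Y,b)$ klt if all these numbers are positive. We use the following facts; see [BZ, §4] and [BCHM].

**(F1)** Log discrepancies do not decrease along an MMP, and those of contracted divisors increase strictly. On a $\mathbb Q$-factorial variety they do not decrease when boundary or nef coefficients are lowered. For nef coefficients this is the negativity lemma.

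**(F2)** If $(Y,b)$ is klt and $A$ is ample, then for each $\delta>0$ we have $L_Y(b)+\delta A\sim_{\mathbb R,Z}K_Y+\Delta$ for an ordinary klt pair $(Y,\Delta)$. Hence negative extremal rays can be contracted and flips exist. This also holds for real nef parts.

**(F3)** Let $Y\to T$ be a contraction over $Z$ with $\rho(Y/T)=1$. Call a contracted curve $C$ *minimal* if it has least degree with respect to an ample Cartier divisor. If $(Y,b)$ is klt, then
$$L_Y(b)\cdot C\ge-2n.$$
This follows from Kawamata's length bound [K91] and (F2), letting $\delta\to0$.

We need a variant of (F3) with no condition on singularities. The argument is that of [K91].

**Lemma 2.1.** *Let $g:V\to T$ be a projective birational morphism, with $V$ normal and $\mathbb Q$-factorial of dimension $n$. Let $E$ be an exceptional prime divisor such that $-(K_V+E)$ is $g$-ample. Then some contracted curve $C$ satisfies $-(K_V+E)\cdot C\le2n$.*

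*Proof.* Let $F$ be a component of a general fibre of $E^\nu\to g(E)$, where $E^\nu$ is the normalization. By adjunction,
$$A:=-(K_V+E)|_F=-(K_F+\Delta_F),\qquad \Delta_F\ge0,$$
and $A$ is ample. A general complete intersection curve $\Gamma$ lies in the smooth locus of $F$ and satisfies $-K_F\cdot\Gamma\ge A\cdot\Gamma>0$. By bend and break [Ko, II.5.8], $F$ contains a rational curve of $A$-degree at most
$$2\dim F\cdot\frac{A\cdot\Gamma}{-K_F\cdot\Gamma}\le2n.$$
Take its image in $V$. ∎

For a $\mathbb Q$-factorial variety $Y$, let $\operatorname{ind}(Y)$ be the least positive integer $k$ such that $kD$ is Cartier for every Weil divisor $D$.

## 3. Bounded indices give bounded walls

Combining length bounds with integrality goes back to Shokurov [Sh], and is used along runs in [Ha]. When $b$ varies, the difficulty is that (F3) bounds the slopes of a wall from one side only. We obtain the other side from the flipped curve.

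**Proposition 3.1.** *Let $n$ be arbitrary and let $b\in U_\epsilon$. Suppose that $\operatorname{ind}(Y)\le r$ for every model $Y$ reached by a $b$-run. Let $R$ be an $L_Y(b)$-negative extremal ray over $Z$ on such a model. Then the function $b'\mapsto L_Y(b')\cdot R$ is a positive multiple of*
$$c_0+\sum_{i\ge1}c_ib_i',\qquad\text{with } c_i\in\mathbb Z\text{ and } \sum_{i\ge1}|c_i|\le \frac{4nr}{\epsilon}.$$

*Proof.* Let $Y\to T$ contract $R$, and let $C$ be a minimal curve. Put
$$\ell(b')=L_Y(b')\cdot C,\qquad x_i=D_{i,Y}\cdot C.$$
The function $\operatorname{ind}(Y)\,\ell$ has integer coefficients.

Replace by zero those coordinates of $b$ for which $x_i>0$. The resulting pair on $Y$ is klt by (F1), so (F3) gives
$$\sum_{x_i>0}b_ix_i\le 2n+\ell(b)<2n. \tag{1}$$

*Fibre type.* Each $D_{i,Y}$ is a numerical limit over $Z$ of effective divisors, and the contracted curves cover $Y$. Thus all $x_i\ge0$, and (1) gives $\sum|x_i|\le2n/\epsilon$.

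*Divisorial type.* Let $E$ be the exceptional divisor. The push-forward of a nef component is a numerical limit of effective divisors not containing $E$. The contracted curves cover $E$. Hence $x_i\ge0$ for all $i$, except possibly for one boundary component with $D_{j,Y}=E$.

If there is such a $j$, then $(K_Y+b_jE)\cdot C\le\ell(b)<0$. Therefore
$$(K_Y+E)\cdot C<(1-b_j)x_j<0.$$
Lemma 2.1 and the minimality of $C$ give $|x_j|\le2n/\epsilon$. Together with (1), this yields $\sum|x_i|\le4n/\epsilon$ whether or not $j$ exists.

*Flipping type.* Let $Y^+\to T$ be the flip, let $C^+$ be a minimal curve for it, and put $\ell^+(b')=L_{Y^+}(b')\cdot C^+$. Strict transform identifies the lines $N^1(Y/T)$ and $N^1(Y^+/T)$ and reverses positivity. So $\ell=-\lambda\ell^+$ for some $\lambda>0$.

The slopes of $\ell^+$ are $-x_i/\lambda$. Since $(Y^+,b)$ is klt, the argument giving the first inequality of (1) also applies on $Y^+$:
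$$\sum_{x_i<0}b_i\frac{|x_i|}{\lambda}\le2n+\ell^+(b)=2n-\frac{\ell(b)}{\lambda}.$$
Multiply by $\lambda$ and add the first inequality of (1). The terms $\ell(b)$ cancel, leaving
$$\sum_i b_i|x_i|\le2n(1+\lambda).$$

If $\lambda\le1$, the absolute values of the slopes of $\ell$ sum to at most $4n/\epsilon$, and we take $\operatorname{ind}(Y)\,\ell$. If $\lambda\ge1$, the same bound holds for $\ell^+$, and we take $-\operatorname{ind}(Y^+)\,\ell^+$. Here $\operatorname{ind}(Y^+)\le r$ because $Y^+$ is also reached by a $b$-run. ∎

## 4. Uniform index bounds

**Proposition 4.1.** *In cases (i) and (ii), $\operatorname{ind}(Y)\le r$ for every $b\in U_\epsilon$ and every model $Y$ reached by a $b$-run.*

### 4.1. Proof in case (i)

We count divisors of small discrepancy, in the spirit of Shokurov's difficulty.

**Step 1. Few divisors have small discrepancy.** By (F1), every divisor $E$ over $Y$ satisfies
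$$a(E,Y)\ \ge\ a(E,X,B(b))\ \ge\ (1-\epsilon)\,a(E,X,S)+\epsilon\,a(E,X)\ \ge\ \epsilon. \tag{2}$$

Suppose that $E$ is exceptional over $Y$ and $a(E,Y)<1+\epsilon$. At most $\rho$ such divisors lie on $X$, because each divisorial contraction lowers the relative Picard number.

If $E$ is exceptional over $X$, then $a(E,X)\ge2$ and $a(E,X,S)\in\mathbb Z_{\ge0}$. So (2) forces $a(E,X,S)=0$. Thus $E$ is monomial along a stratum of $S$ of codimension two or three. Its weights are positive integers with sum $a(E,X)<1+1/\epsilon$, so each is less than $1/\epsilon$. There are at most $s/\epsilon^3$ such divisors.

Consequently $V=Y$ has the following property.

$(*)$ *$V$ is $\mathbb Q$-factorial of dimension at most three, all its log discrepancies are at least $\epsilon$, and at most $N$ exceptional divisors have $a(E,V)<1+\epsilon$.*

We prove that $(*)$ implies $\operatorname{ind}(V)\le r$.

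**Step 2. The terminal case.** Terminal varieties of dimension at most two are smooth, so let $\dim V=3$. Let $\iota$ be the Cartier index of $K_V$ at a point. We claim that $\iota\le I$. Since $I\ge4$, we may assume $\iota\ge5$.

By the classification of terminal singularities [Mo], [Re, §6], the analytic germ is
$$\{xy=f(z^\iota,u)\}\big/\tfrac1\iota(a,-a,1,0),\qquad \gcd(a,\iota)=1,\quad f\ne0,\quad f(0,0)=0.$$
The cyclic quotient case is $f=u$. Such a point carries divisors of log discrepancy $1+j/\iota$ for all $1\le j<\iota$. This fact is due to Kawamata and Shokurov; we recall a construction.

Take the monomial valuation $v$ in $x,z,u$ with weights
$$v(x)=\{aj/\iota\},\qquad v(z)=j/\iota,\qquad v(u)=1,$$
where braces denote the fractional part. The number $v(f)$ is a positive integer, so $v(y)=v(f)-v(x)>0$. Hence $v$ is centred at the point. On invariant functions its value group is $\mathbb Z$, so it is the order of vanishing along a prime divisor over the quotient. The canonical sheaf of the cover is generated by
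$$\frac{dx\wedge dz\wedge du}{x}=zu\;\frac{dx}{x}\wedge\frac{dz}{z}\wedge\frac{du}{u}.$$
The log discrepancy is therefore $v(zu)=1+j/\iota$.

If $\iota>(N+1)/\epsilon$, the divisors with $j=1,\dots,N+1$ contradict $(*)$. This proves the claim.

At a terminal threefold point of index $\iota$, the multiple $\iota D$ is Cartier for every $\mathbb Q$-Cartier Weil divisor $D$ [K88, Corollary 5.2]. Hence $\operatorname{ind}(V)\le I!$.

**Step 3. Reduction to the terminal case.** If $V$ is not terminal, choose an exceptional divisor $E$ with $a:=a(E,V)\le1$. By [BCHM, Corollary 1.4.3], there is a projective birational morphism $g:V'\to V$ with $V'$ $\mathbb Q$-factorial and with $E$ as its only exceptional divisor.

Since $V$ is $\mathbb Q$-factorial, $\rho(V'/V)=1$ and $-E$ is $g$-ample. Moreover
$$K_{V'}+(1-a)E=g^*K_V.$$
Log discrepancies of $V'$ are therefore at least those of $V$. So $V'$ satisfies $(*)$, and it has strictly fewer exceptional divisors of log discrepancy less than $1+\epsilon$.

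We have $K_{V'}+E\equiv aE$ over $V$. Lemma 2.1 gives a contracted curve $C$ with $0<-E\cdot C\le6/\epsilon$. Put $k=\operatorname{ind}(V')$ and $e=-kE\cdot C$. Then $e$ is a positive integer with $e\le6k/\epsilon$.

Let $D$ be a Weil divisor on $V$, with strict transform $D'$. The divisor
$$e\,kD'+(kD'\cdot C)\,kE$$
is Cartier and numerically trivial over $V$. The morphism $g$ is a negative extremal contraction for the klt pair $(V',(1-a+\delta)E)$, where $0<\delta\ll1$. By the contraction theorem, the divisor above is linearly equivalent to the pull-back of a Cartier divisor. Pushing forward shows that $ekD$ is Cartier. Thus
$$\frac6\epsilon\operatorname{ind}(V)\le\Big(\frac6\epsilon\operatorname{ind}(V')\Big)^2.$$

After at most $N$ extractions we reach a terminal variety. Step 2 now gives $\operatorname{ind}(V)\le(6\,I!/\epsilon)^{2^N}=r$. ∎

### 4.2. Proof in case (ii)

We follow the local volume method of [HQZ], keeping the constants explicit and independent of $b$.

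For a closed point $y$ of a klt variety $Y$, the local volume is
$$\widehat{\operatorname{vol}}(y,Y)=\inf_v A_Y(v)^n\operatorname{vol}(v).$$
The infimum is over real valuations centred at $y$ with finite log discrepancy $A_Y(v)$, and
$$\operatorname{vol}(v)=\lim_{\lambda\to\infty}\frac{n!}{\lambda^{n}}\dim\mathcal O_{Y,y}/\{v\ge\lambda\}.$$
By [XZ, Corollary 1.4], every $\mathbb Q$-Cartier Weil divisor has Cartier index at most $n^n/\widehat{\operatorname{vol}}(y,Y)$ at $y$.

Put $t=\epsilon/(4d)$. Let $F$ be a form of degree $k>0$ that does not vanish identically on $X$, and put $\Theta=\frac1k\operatorname{div}(F|_X)$. The multiplicity of $G+\Theta$ at every point of $X$ is at most $\deg\bar G+\deg\bar X\le d$. Since $X$ is smooth, $(X,(G+\Theta)/d)$ is lc.

Define $b_i''=b_i-t(a_i-a_0b_i)$. Then $b''\in(\epsilon/2,1-\epsilon/2)^m$, and
$$L(b'')+t(G+\Theta)\sim_{\mathbb R,Z}(1+ta_0)L(b),\qquad 1+ta_0>0. \tag{3}$$
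The boundary on the left satisfies
$$B(b'')+t(G+\Theta)\le\Big(1-\frac\epsilon2\Big)S+\frac\epsilon4\cdot\frac{G+\Theta}{d}.$$
The right side is a convex combination of two lc boundaries and the zero boundary, and the zero boundary has positive weight. Hence the generalized pair on the left of (3) is klt.

By (3), every $b$-run is an MMP for this pair. So (F1) shows that $(Y,t\Theta_Y)$ is klt for every choice of $F$.

Let $V_k$ be the degree $k$ part of the homogeneous coordinate ring of $\bar X$. Since $X\dashrightarrow Y$ is a birational contraction, $V_k\subset H^0(Y,kH_Y)$. For sufficiently divisible $k$, a local trivialization of $kH_Y$ embeds $V_k$ in $\mathcal O_{Y,y}$. The klt property just proved gives
$$v(F)\le kA_Y(v)/t\qquad\text{for all }0\ne F\in V_k.$$
Thus $V_k$ injects into $\mathcal O_{Y,y}/\{v\ge k\lambda\}$ for every $\lambda>A_Y(v)/t$. Comparing dimensions as $k\to\infty$ gives
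$$A_Y(v)^n\operatorname{vol}(v)\ge t^n\deg\bar X\ge t^n.$$
All local Cartier indices on $Y$ are therefore at most $(n/t)^n=(4nd/\epsilon)^n$. So they all divide $r$. ∎

## 5. Proofs of Theorem A and Corollary B

**Step 1. Runs are constant on cells.** Let $b\in U_\epsilon$, and let $R$ be a negative extremal ray on a model reached by a $b$-run. Consider the integral function supplied by Propositions 3.1 and 4.1.

If it has no zero on $U_\epsilon$, it is negative on all of $U_\epsilon$. Otherwise $|c_0|\le\sum_{i\ge1}|c_i|\le h$, so it is one of the functions defining the cells. In both cases $R$ is negative for every point of the cell of $b$.

The contraction and the flip depend only on $R$. By induction on length, every $b$-run is a run for all points of the cell. By symmetry, all points of the cell have the same runs.

**Step 2. Some run ends with a nef model or a Mori fibration.** In case (i) this follows from termination of threefold flips: see [Sh] for pairs and [CT] for NQC generalized pairs.

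In case (ii), the divisor $t\Theta+M(b'')$ in (3) is ample over $Z$. So a positive multiple of $L(b)$ is $\mathbb R$-linearly equivalent over $Z$ to the adjoint of an ordinary klt pair with big boundary. An MMP with scaling then terminates by [BCHM, Corollary 1.4.2].

If a run ends with a Mori fibration, then $L(b)$ is not pseudo-effective over $Z$, and $b$ has no wlc model. For such $b$, equality of runs already implies $\approx$.

**Step 3. A criterion for wlc equivalence.** Suppose that $b$ and $b'$ have a common run ending at $Y$. Suppose also that $L_Y(b)$ and $L_Y(b')$ are nef over $Z$ and vanish on the same curves. We show that $b\sim_{\rm wlc}b'$.

Let $Y'$ be a wlc model of $b$. Take a common resolution with maps $p,q,q'$ to $X,Y,Y'$, and write
$$p^*L(b)=P+F,\qquad p^*L(b')=P'+F',$$
where $P=q^*L_Y(b)$ and $P'=q^*L_Y(b')$. The divisors $F$ and $F'$ are effective and $q$-exceptional.

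Both $Y$ and $Y'$ are wlc models of $b$, so the negativity lemma gives $P=q'^*L_{Y'}(b)$. In particular $F$ is $q'$-exceptional.

A component of $F'$ is either $p$-exceptional or a divisor of $X$ contracted by the run. In the second case it is also a component of $F$. So $F'$ is $q'$-exceptional, and $q'_*P'=L_{Y'}(b')$.

The divisor $P'$ vanishes on the same curves as $P$, hence on all curves contracted by $q'$. Since $Y'$ is $\mathbb Q$-factorial, the negativity lemma gives $P'=q'^*L_{Y'}(b')$. Thus $Y'$ is a wlc model of $b'$, with the same curves of degree zero. The converse follows by symmetry.

**Step 4. Conclusion.** Suppose that a run for a point of a cell ends at a nef model $Y$. By Step 1, it is a run for every point $b'$ of the cell, and it cannot be extended for any of them. Hence $L_Y(b')$ is nef throughout the cell.

A nonnegative affine function on a relatively open convex set is either identically zero or everywhere positive. So the curves of degree zero are constant on the cell. By Steps 2 and 3, every cell lies in one $\approx$-class.

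For convexity, let $b\approx b'$ and $b''\in[b,b']$. On a model reached by a common run, each extremal ray is either negative for both $b$ and $b'$ or nonnegative for both. The same then holds for $b''$. By induction, $b''$ has the same runs. On a final nef model the three divisors vanish on the same curves, so $b''\approx b$ by Step 3.

Finally, $k$ hyperplanes in $\mathbb R^m$ determine at most
$$\sum_{j\le m}2^j\binom kj\le(2k+1)^m$$
sign vectors. In our arrangement $2k+1\le(2h+1)^{m+1}$. So there are at most $(2h+1)^{m(m+1)}$ cells. This proves Theorem A. ∎

**Proof of Corollary B.** Let $Y$ be a wlc model of $b\in U_\epsilon$, and let $A$ be ample on $Y$. Write $p_*q^*A\equiv_Z\sum\gamma_iD_i$. By the negativity lemma,
$$p^*p_*q^*A=q^*A+F,$$
where $F\ge0$ is $p$-exceptional, hence $q$-exceptional.

For small $\delta>0$, the point $b'=b+\delta\gamma$ lies in $U_\epsilon$. The displayed equality shows that $Y$ is a wlc model of $b'$, and $L_Y(b')\equiv_Z L_Y(b)+\delta A$ is ample over $Z$.

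A wlc class has at most one model without curves of degree zero, because the maps from a common resolution to two such models contract the same curves. So the number of wlc models is at most the number of cells. For threefolds, use case (i) and $\rho\le m$. ∎

**Remark 5.1.** Open faces of the cube given by equations $b_i=0$ are covered by deleting those $D_i$.

Singular $\mathbb Q$-factorial klt pairs $(X',B')$ are covered by passing to a log resolution $X$ and giving the exceptional divisors coefficients close to one. The MMP over $X'$ then ends at $X'$, so every run of $(X',B')$ is the tail of a run from $X$.

## 6. Limits of Theorem A

Let $T$ be the blow-up of $\mathbb P^2$ at nine very general points, and let $A\subset T$ be a smooth very ample curve. The surface $T$ has infinitely many $(-1)$-curves $C$, and the numbers $A\cdot C$ are unbounded.

**Walls can accumulate at $b=0$.** The curve $C$ is negative for $K_T+bA$ exactly when $b<1/(A\cdot C)$.

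**Walls can accumulate at $b=1$.** Let $X=\mathbb P_T(\mathcal O\oplus\mathcal O(A))$. Let $S\cong T$ be the section with normal bundle $\mathcal O(-A)$, and let $X\to Z$ contract $S$. Each $C\subset S$ spans an extremal ray over $Z$, and
$$(K_X+bS)\cdot C=-1+(1-b)A\cdot C.$$
The walls $b=1-1/(A\cdot C)$ accumulate at $1$.

**Finiteness of models fails in case (i).** If $S$ is the anticanonical curve of $T$, every $(-1)$-curve is negative for $K_T+bS$ for all $b<1$.

**Some restriction on Mori fibrations is necessary.** The relation $\sim_{\rm mod}$ of [SC] allows Mori log fibrations that extract divisors with coefficient one. Taken literally, it is not locally finite.

To see this, let $X=\mathbb P^1\times\mathbb P^1$, with rays $(\pm1,0)$ and $(0,\pm1)$, and let $S$ correspond to $(0,-1)$. For coprime $0<k<l$, replace the ray $(1,0)$ by $(k,l)$. This gives a toric surface $Y$ with a new divisor $E$.

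For $b<1$, the pair $(Y,bS+E)$ is plt and the first projection is a Mori log fibration. The removed divisor has log discrepancy $(l/k)(1-b)$ for this pair. So $Y$ is a resulting model of $(X,bS)$ in the sense of [SC] exactly when $b\le1-k/l$. These walls are dense.

## 7. Proof of Theorem C

We use Ueno's threefold [Ue, §16]. Irrational nef classes on a product of elliptic curves were used in [HL] to show that numerical nonvanishing fails for generalized pairs. Here such classes force a divisor to be contracted, while leaving no curves along which to contract it.

We use the following properties of the decomposition $D=P_\sigma(D)+N_\sigma(D)$ of a pseudo-effective divisor on a smooth projective variety [Na, Chapter III]. "Movable" means lying in the closed movable cone.

* **(N1)** $P_\sigma(D)$ is movable. A movable class restricts to a pseudo-effective class on every prime divisor.
* **(N2)** If $F\ge0$ and $D-F$ is movable, then $F\ge N_\sigma(D)$. Birational push-forwards of nef classes are movable.
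* **(N3)** If $P$ is pulled back by a birational morphism, $R\ge0$ is exceptional for it, and $P+R$ is movable, then $R=0$.

### 7.1. The threefold

Let $J=\mathbb C/\mathbb Z[i]$ and $A=J^3$, with coordinates $(z_1,z_2,w)$. The group $\mu_4$ acts on $A$ by scalars. The points with nontrivial stabilizer are the 64 two-torsion points. Let $\Phi$ be the set of eight points fixed by $\mu_4$, and let $\Psi$ be the other 56, whose stabilizer is $\{\pm1\}$.

Let $\pi:\tilde A\to A$ be the blow-up of these 64 points, with exceptional divisors $E_x$. Put
$$\tau:\tilde A\to X:=\tilde A/\mu_4.$$
Stabilizers act on $\tilde A$ as complex reflections, so $X$ is smooth and projective.

The ramification index of $\tau$ along $E_x$ is $4$ for $x\in\Phi$ and $2$ for $x\in\Psi$. Since $K_{\tilde A}\sim2\sum E_x$, we get
$$\tau^*K_X\sim-\sum_{x\in\Phi}E_x+\sum_{x\in\Psi}E_x. \tag{4}$$

Let $F_0,F_1\cong J^2$ be the fibres of $w:A\to J$ over the two fixed points $0$ and $(1+i)/2$. Then $\Phi\subset F_0\cup F_1$. Let $\tilde F_j$ be their strict transforms and put $\Sigma_j=\tau(\tilde F_j)$. We have
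$$\tau^*\Sigma_j=\tilde F_j,\qquad \pi^*F_j=\tilde F_j+\sum_{x\in F_j}E_x. \tag{5}$$

### 7.2. The nef divisors

For a linear form $\lambda$ in $z_1,z_2,w$ with real coefficients, let $[\lambda]$ be the class of $\frac i2\,d\lambda\wedge d\bar\lambda$ on $A$. If $\lambda$ is integral and nonzero, this is the pull-back of a point under $\lambda:A\to J$. In particular $[w]\equiv F_j$.

The class $[\lambda]$ is quadratic in $\lambda$, so it always lies in $N^1(A)_{\mathbb R}$. It is nef and $\mu_4$-invariant. It therefore descends to a nef class on $A/\mu_4$, which we pull back to $X$.

Put $u=z_1-\sqrt2\,z_2$. Choose nef $\mathbb R$-divisors $M_1,M_2$ on $X$ with
$$\tau^*M_1\equiv8\pi^*[u],\qquad \tau^*M_2\equiv8\pi^*[u+w].$$
For $b_1,b_2>0$, completing the square gives
$$\tau^*L\equiv\tau^*K_X+\pi^*\big(\alpha[u+\kappa w]+\beta[w]\big), \tag{6}$$
where
$$\alpha=8(b_1+b_2),\qquad\kappa=\frac{b_2}{b_1+b_2},\qquad\beta=\frac{8b_1b_2}{b_1+b_2}.$$
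Note that $\beta\ge2$ if and only if $1/b_1+1/b_2\le4$.

**Lemma 7.1.** *(a) Every curve on $J^2$ has positive $[u]$-degree.*

*(b) Let $e$ be the exceptional curve of the blow-up of $J^2$ at the origin. For every $\delta>0$, the class $\alpha[u]-\delta e$ on this blow-up is not pseudo-effective.*

*Proof.* (a) On the normalization of a curve of degree zero we would have $dz_1=\sqrt2\,dz_2$. Both $dz_1$ and $dz_2$ have periods in $\mathbb Z[i]$, and $\sqrt2\notin\mathbb Q(i)$. So all their periods vanish. Then both forms vanish on the curve, which is impossible.

(b) For coprime positive integers $k,l$, the elliptic curve $\{(kz,lz):z\in J\}$ passes through the origin. The given class has degree
$$\alpha(k-\sqrt2\,l)^2-\delta$$
on its strict transform. This is negative for infinitely many pairs $(k,l)$. By Zariski decomposition, a pseudo-effective class on a smooth surface is negative on only finitely many curves. ∎

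**Lemma 7.2.** *If $L$ is pseudo-effective, then $N_\sigma(L)\ge\Sigma_0+\Sigma_1$.*

*Proof.* Let $c$ be the coefficient of $\Sigma_j$ in $N_\sigma(L)$. The other components of $N_\sigma(L)$ restrict to effective divisors on $\Sigma_j$. So (N1) shows that $(L-c\Sigma_j)|_{\Sigma_j}$ is pseudo-effective.

Pull this class back to $\tilde F_j$, and write $e_x=E_x|_{\tilde F_j}$. By (4), (5) and (6), the result is
$$\alpha[u]+(c-1)\sum_{x\in\Phi\cap F_j}e_x+(c+1)\sum_{x\in\Psi\cap F_j}e_x.$$
The origin of $F_j\cong J^2$ belongs to $\Phi$. Pushing forward to the blow-up of that single point shows that $\alpha[u]-(1-c)e$ is pseudo-effective. Lemma 7.1(b) gives $c\ge1$. ∎

### 7.3. Proof of parts (1) and (2)

Suppose that $L$ is pseudo-effective. By Lemma 7.2, so is $L-\Sigma_0-\Sigma_1$. Applying $\pi_*\tau^*$, we find that
$$\alpha[u+\kappa w]+(\beta-2)[w]$$
is pseudo-effective on $A$. On an abelian variety this means that the corresponding Hermitian form is semipositive. The forms $u+\kappa w$ and $w$ are independent, so $\beta\ge2$.

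Conversely, suppose that $\beta\ge2$. By (4), (5) and (6), we can write $L\equiv P+N$ with
$$\tau^*P\equiv\pi^*\big(\alpha[u+\kappa w]+(\beta-2)[w]\big)$$
and
$$\tau^*N=\tilde F_0+\tilde F_1+\sum_{x\in\Psi}E_x+\sum_{x\in\Psi\cap(F_0\cup F_1)}E_x.$$
Here $P$ is nef and pulled back from $A/\mu_4$. The divisor $N$ is $\Sigma_0+\Sigma_1$ plus an effective divisor exceptional over $A/\mu_4$. Hence $L$ is pseudo-effective, which proves part (1).

By (N2), the divisor $R=N-N_\sigma(L)$ is effective. By Lemma 7.2 it contains neither $\Sigma_0$ nor $\Sigma_1$, so it is exceptional over $A/\mu_4$. Since $P+R\equiv P_\sigma(L)$ is movable, (N3) gives $R=0$. Thus $N_\sigma(L)=N$ and $P_\sigma(L)\equiv P$ is nef. This proves part (2).

### 7.4. Proof of part (3)

A wlc model would give birational morphisms $p:W\to X$ and $g:W\to Y$, with $W$ smooth projective and $Y$ normal projective, such that
$$p^*L=g^*L_Y+F,$$
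where $L_Y$ is nef and $F\ge0$ is $g$-exceptional. Put
$$R=p^*N-F\equiv g^*L_Y-p^*P.$$

We first show that $R=0$. The divisor $-R$ is $g$-nef and $g_*R\ge0$, so the negativity lemma gives $R\ge0$.

On the other hand, $L-p_*F=p_*g^*L_Y$ is movable. By (N2), $p_*F\ge N$, that is, $p_*R\le0$. Since $R$ is $p$-nef, the negativity lemma gives $R\le0$. Therefore
$$F=p^*N,\qquad g^*L_Y\equiv p^*P.$$

In particular, the strict transform of $\Sigma_0$ is $g$-exceptional. Through its general point it contains a curve contracted by $g$. Hence through a general point of $\Sigma_0$ there is a curve $\Gamma\subset\Sigma_0$ with $P\cdot\Gamma=0$.

Lift $\Gamma$ to $\tilde F_0$ and project to $F_0\cong J^2$. The image is a curve, because $\Gamma$ passes through a general point. Its $[u]$-degree is zero, because $\tau^*P$ restricts to $\alpha[u]$ on $\tilde F_0$. This contradicts Lemma 7.1(a). So $L$ has no wlc model.

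By (F2), an $L$-MMP can be continued as long as the transform of $L$ is not nef. It cannot end with a Mori fibration, since $L$ is pseudo-effective. It cannot end with a nef model, since that would be a wlc model. Every $L$-MMP is therefore infinite, and all but finitely many of its steps are flips. ∎

**Remark 7.3.** Add an ample divisor $M_3$ as a third parameter, and fix $(b_1,b_2)$ in the pseudo-effective region. By [BCHM], $L+b_3M_3$ has a minimal model for every $b_3>0$. So the set of parameters with a wlc model is not closed. Since being a wlc model is a closed condition for a fixed $Y$, that set also has infinitely many wlc classes. Thus closedness, polyhedrality and finiteness in the Shokurov–Choi theorem all fail for real nef parts.
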